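\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\uT}{\ensuremath{\mu\mathrm{T}/\sqrt{\mathrm{Hz}}}}
\newcommand{\uK}{\ensuremath{\mu\mathrm{K}/\sqrt{\mathrm{Hz}}}}
\newcommand{\uA}{\ensuremath{\mu\mathrm{A}}}

\begin{document}

\title{Multifunctional Superconducting Nanowire Sensors Beyond the Poisson Counting Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superconducting nanowire single photon detectors (SNSPDs) can measure their own magnetic field and temperature through their dark counts. The reported sensitivities, 75~\uT{} and 20~\uK, rest on Poissonian counting noise, which has been regarded as a fundamental limit. Here, we derive the true limit for a stochastically switching nanowire, optimized over all bias waveforms, feedback rules, and estimators. Every protocol is matched by one that ramps the current at full speed and then holds it, and when the signal simply rescales the switching rate, free electrothermal oscillation is optimal. We prove an explicit lower bound on the gain over the Poisson figure. For the published device and bias range, it predicts sensitivities better than 20~\uT{} and 6~\uK{} under stated assumptions. A smaller gain survives if switching is caused entirely by circuit noise. We also show that the oscillating wire still counts photons with a negligible gated dark count rate, so that sensing and photon detection can run at the same time and at one bias current. The results are analytical and have not been tested experimentally.
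\end{abstract}

\maketitle

Superconducting nanowire single photon detectors (SNSPDs) combine efficient detection with precise timing and very few false counts~\cite{natarajan}, and they tolerate strong magnetic fields applied in the plane of the film. Photon detection has been demonstrated at 5~T~\cite{polakovic} and 6~T~\cite{lawrie}, and dark counts have recently been mapped up to 14~T~\cite{agarwal}. A detector that also reports the local field and temperature is valuable in such environments, where separate sensors are hard to place on the chip.

Lawrie \emph{et al.}~\cite{lawrie} showed that the dark count rate $r$ of an amorphous SNSPD can serve this purpose. They assigned an uncertainty $\sqrt N$ to $N$ counts, which gives the sensitivity
\begin{equation}
\eta_{\rm P}=\sqrt r/|\partial_\theta r|
\label{eq:poisson}
\end{equation}
to a parameter $\theta$. (A sensitivity $\eta$ means a standard deviation $\eta/\sqrt t$ after a time $t$.) They obtained 75~\uT{} at 4.8~T and 20~\uK{} at 1~K, and they described the counting uncertainty as a limit that this type of measurement cannot overcome. We know of no better figures for an SNSPD. In their scheme, one quantity is measured at a time, and photon detection stops while the bias is raised for sensing.

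Dark counts arise from thermal or quantum fluctuations whose rate grows steeply with current~\cite{bulaevskii,murphy}. After each count, the current collapses and then recovers on a time scale set by the kinetic inductance. Above the switching current, this cycle becomes an electrothermal oscillation~\cite{hadfield,kerman}, and the counts are far from Poissonian. Relaxation oscillations have been used before for frequency readout with Josephson junctions, where the spread of the switching current~\cite{fulton,garg} was identified as a source of noise~\cite{furlan}. Switching has also been used for pulsed thermometry~\cite{zgirski}, with optimized pulse amplitudes~\cite{karvanen}, and with likelihood tests on escape times~\cite{addesso}. These studies each treat a prescribed family of waveforms.

The Fisher information of a waiting time can be written in terms of its hazard rate~\cite{efron}. Jorgensen and Johnson recently derived information bounds and optimal gating for detectors with dead time~\cite{jj1,jj2}. Their controller opens or closes a gate on externally generated events. In a nanowire, the controller sets the event rate itself, through a current that has a limited slew rate and is reset by every count.

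Here, we solve this control problem, bound the resulting gain over Eq.~(\ref{eq:poisson}), and show that the sensing functions can operate simultaneously. We describe dark counts and oscillations by a single model. Each cycle, including the first, starts with a dead time $t_0$ during which the hotspot cools, and the wire current $i$ then starts from zero. A bias $I_b(t)$ drives it according to $\tau\,di/dt=I_b-i$, where $\tau=L/R$ is the ratio of kinetic inductance to load resistance. If $I_1$ is the largest available bias, then
\begin{equation}
0\le i\le I_1,\qquad \frac{di}{dt}\le v(i)\equiv\frac{I_1-i}{\tau}.
\label{eq:slew}
\end{equation}
The cycle ends with a count, which occurs at the rate
\begin{equation}
\Lambda(i)=\Gamma(i;B,T)+\Phi\,\epsilon(i;B,T).
\end{equation}
Here $\Gamma>0$ is the dark switching rate, $\epsilon\le1$ is the detection efficiency relative to its plateau, and $\Phi$ is the rate of detectable photons from a steady Poissonian source. We take $\Lambda$ and its derivatives with respect to $\bm\theta=(B,T,\Phi)$ to be continuous. We take $\tau$ and $t_0$ to be independent of $\bm\theta$, consistent with the field-independent waveforms of Ref.~\cite{lawrie}. A protocol is any rule, possibly random, that chooses the bias from the past record and respects Eq.~(\ref{eq:slew}).

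The performance of a protocol depends only on where the current spends its time. For a record of length $t>t_0$, let $\nu(di)$ be the mean fraction of time spent in $di$, with dead times left out. Counts in $di$ then occur at the mean rate $\Lambda\,\nu(di)$, and $r=\int\Lambda\,d\nu$. The currents $i_n$ at the counts are known from the time tags and the applied bias. The log-likelihood is $\sum_n\ln\Lambda(i_n)-\int\Lambda\,dt'$, and its gradient $\bm U$ has mean zero and covariance $t\bm F$~\cite{efron,andersen}, where
\begin{equation}
\bm F=\int \bm s\bm s^{\mathsf T}\Lambda\,d\nu,\qquad \bm s(i)=\nabla_{\bm\theta}\ln\Lambda(i).
\label{eq:fisher}
\end{equation}
For one unknown parameter, the Cram\'er--Rao inequality gives $\eta\ge F^{-1/2}$ for every locally unbiased estimator. The estimator $\theta_0+U/(tF)$ attains this value at the operating point $\theta_0$.

A ramp-and-hold cycle applies the bias $I_1$ until the current reaches a level $h$, and then holds it there until a count occurs. The choice $h=I_1$ is simply a constant bias. Let $X$ be the current at which an uninterrupted ramp would switch, so that
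\begin{equation}
\Pr(X>x)=e^{-K(x)},\qquad K(x)=\int_0^x\frac{\Lambda(i)}{v(i)}\,di.
\end{equation}
The cycle ends at the current $X_h=\min(X,h)$, and its mean duration is $m_h=t_0+\E[1/\Lambda(X_h)]$.

Our first result is that no other cycles are needed. \emph{For any rate $\Lambda$, any protocol, and any $t>t_0$, there is a distribution of hold levels such that}
\begin{equation}
\nu=c\,\nu_{\rm RH},\qquad 1-t_0/t\le c\le1,
\label{eq:complete}
\end{equation}
\emph{where $\nu_{\rm RH}$ is the long-time occupation of ramp-and-hold cycles with independently drawn levels.} The same distribution therefore reproduces the Fisher matrix, the photon count rate, and the dark count rate of the original protocol, up to the factor $c$.

To prove this, take any continuous $f\ge0$. A cycle that ends at $i_n$ satisfies
\begin{equation}
\int f(i)v(i)\,dt'\ge\int f(i)\frac{di}{dt'}\,dt'=\int_0^{i_n}f(x)\,dx,
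\end{equation}
and an unfinished cycle contributes a nonnegative amount to the left side. Summing over cycles and averaging gives
\begin{equation}
\int fv\,d\nu\ge r\int_0^{I_1} f(x)\bar P(x)\,dx,
\end{equation}
where $P=\Lambda\nu/r$ is the distribution of count currents and $\bar P(x)$ is its weight above $x$. Since $f$ is arbitrary, $dP\ge K'\bar P\,dx$ on $[0,I_1)$. The right-continuous function $Q=e^K\bar P$ then obeys $dQ=e^K(K'\bar P\,dx-dP)\le0$, with $Q(0)\le1$. We can thus draw $h$ independently of $X$ with $\Pr(h>x)=Q(x)$, placing any remaining weight at $I_1$. This gives $\Pr(X_h>x)=e^{-K}Q=\bar P$. The two protocols have the same count-current distribution, so $\nu_{\rm RH}=P/(\Lambda\bar m)$ with $\bar m=t_0+\int dP/\Lambda$. Hence $c=r\bar m=rt_0+\int d\nu$. This is the mean fraction of the record that lies outside the dead time of the last, unfinished cycle, which proves Eq.~(\ref{eq:complete}).

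A ratio of averages over $h$ cannot exceed the largest individual ratio. The best sensitivity to one parameter, over all protocols, is therefore
\begin{equation}
\eta_*^{-2}=\max_{0\le h\le I_1}\frac{\E[s(X_h)^2]}{t_0+\E[1/\Lambda(X_h)]},
\label{eq:limit}
\end{equation}
and a single hold level attains it at long times. This limit covers constant biases, sweeps, and adaptive pulse trains alike.

The limit is especially simple in the dark when the response is \emph{proportional}, meaning that $\Gamma=\gamma(\theta)\Gamma_0(i)$ with $\Gamma_0$ nondecreasing. Examples are $\Gamma\propto e^{(i-I_c)/w}$ and powers of $i/I_c$, when the signal shifts the critical current $I_c$. Then $s$ is independent of $i$, and $m_h$ is nonincreasing in $h$. Writing $m_1$ for the mean dark period at the constant bias $I_1$, we find
\begin{equation}
\eta_*=\sqrt{m_1}/|s|.
\label{eq:free}
\end{equation}
No feedback can improve on free oscillation at the largest bias. No prior estimate of $\theta$ is needed either. If $W$ is the integral of $\Gamma_0(i)$ over $n$ complete cycles, then $\gamma W$ is a sum of $n$ independent unit exponentials. With $\psi$ the digamma function, $\psi(n)-\ln W$ is thus an unbiased estimator of $\ln\gamma$ with variance $\psi'(n)=1/n+O(n^{-2})$ at every $\theta$. Each count carries the same information $s^2$, even where the count rate curve has flattened and Eq.~(\ref{eq:poisson}) suggests that the sensitivity is lost.

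Our second result compares the dark sensitivity $\eta_1=F^{-1/2}$ at the constant bias $I_1$ with the Poisson figure at a lower bias $I_0$. It does not require a proportional response. Suppose that $\Gamma$ is nondecreasing, that $I_0$ is at or below the onset of oscillation in the sense that $\tau\Gamma(I_0)\le1$, and that
\begin{equation}
\partial_i\ln\Gamma\ge1/w\quad\text{for }0\le i\le I_0+kw<I_1,
\label{eq:steep}
\end{equation}
for some $k>0$ and $w<I_0/2$. Set $q=e^{-k}$, and choose any $\rho>q$ with
\begin{equation}
\rho\ge\frac{t_0+\tau\ln[I_1/(I_1-I_0-kw)]}{t_0+\tau\ln(I_0/2w)}.
\label{eq:rho}
\end{equation}
\emph{Then the gain satisfies}
\begin{equation}
\frac{\eta_{\rm P}^2(I_0)}{\eta_1^2}\ge\kappa^2\,\frac{27}{4\rho}\left(1-\frac q\rho\right)^2.
\label{eq:gain}
\end{equation}
Here $\kappa^2=\E[s(X)^2]/s_0^2$, where $s_0$ is the weighted average of $s$ below $I_0$ defined in Eq.~(\ref{eq:dm}). For a proportional response, $\kappa=1$. The bound needs neither the absolute count rate nor the absolute value of $\tau$, and it depends on $w$ only logarithmically.

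For the proof, measure $t$ from the end of the dead time at bias $I_0$. Let $H(t)=\int_0^t\Gamma\,dt'$ and $y=(I_0-i)/w=(I_0/w)e^{-t/\tau}$. Averages are taken at the moment of the count, where $H$ is a unit exponential variable. The mean period is $m=1/r=t_0+\int_0^\infty e^{-H}dt$, so
\begin{align}
-\partial_\theta m&=\int_0^\infty\! dt\,e^{-H}\!\int_0^t s\Gamma\,dt'\equiv s_0A,\label{eq:dm}\\
A&=\int_0^\infty He^{-H}dt=\E[H/\Gamma].
\end{align}
Equation~(\ref{eq:poisson}) becomes $\eta_{\rm P}^2=m^3/(s_0A)^2$. We first bound the remainder of the period, $d=m-A=t_0+\E[t-H/\Gamma]$. Equation~(\ref{eq:steep}), an integration by parts, and Jensen's inequality give
\begin{align}
\frac{H}{\tau\Gamma}&\le\int_0^\infty\frac{e^{-u}du}{y+u}
=\int_0^\infty e^{-u}\ln\Big(1+\frac uy\Big)du\nonumber\\
&\le\ln(1+1/y).
\end{align}
Since $t=\tau\ln(I_0/wy)$, it follows that $t-H/\Gamma\ge\tau\ln\{I_0/[w(1+y)]\}$. The probability of a count while $y>x$ is at most the value of $H$ at $y=x$. Using $\Gamma\le\Gamma(I_0)e^{-y}$, we obtain
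\begin{equation}
\E[y]\le\tau\Gamma(I_0)\int_0^\infty\!dx\int_x^\infty\frac{e^{-y}}{y}\,dy=\tau\Gamma(I_0)\le1.
\end{equation}
A second use of Jensen's inequality yields $d\ge t_0+\tau\ln(I_0/2w)$, which is the denominator of Eq.~(\ref{eq:rho}).

At bias $I_1$, the numerator of Eq.~(\ref{eq:rho}) is the time needed to reach the current $I_0+kw$. From then on, the switching rate is at least $\Gamma(I_0)/q$. Because $A\ge\E[H]/\Gamma(I_0)=1/\Gamma(I_0)$, we have $m_1\le\rho d+qA$. With $p=A/m$ and $\eta_1^2=m_1/\E[s(X)^2]$,
\begin{equation}
\frac{\kappa^2\eta_1^2}{\eta_{\rm P}^2}=\frac{m_1A^2}{m^3}\le\rho p^2-(\rho-q)p^3\le\frac{4\rho^3}{27(\rho-q)^2}.
\end{equation}
The last step evaluates the cubic at its maximum, $p=2\rho/[3(\rho-q)]$, and completes the proof.

We now apply Eq.~(\ref{eq:gain}) to the detector of Ref.~\cite{lawrie}, which was biased up to 14~\uA. Its best field and temperature figures were obtained at $I_0=11.60$ and 12.75~\uA, respectively. We assume that they represent Eq.~(\ref{eq:poisson}) at or below onset. The scale $w$ can be estimated from the same work, since $\eta_{\rm P}\propto e^{-I_0/2w}$ at low rates. Raising the bias by 0.15~\uA{} improved the reported temperature sensitivity by a factor of 15 at 800~mK and of 6.7 at 400~mK, which gives $w\approx0.028$ and 0.040~\uA. We adopt $w=0.05$~\uA{} for both measurements, and we assume $t_0\le0.2\tau$ and a proportional response.

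With $I_1=14$~\uA{} and $k=4$, we can take $\rho=0.414$ for magnetometry and $\rho=0.553$ for thermometry. The variance gains then exceed 14.8 and 11.4, so that
\begin{equation}
\eta_B<20~\uT,\qquad \eta_T<6~\uK.
\label{eq:numbers}
\end{equation}
Doubling $w$ changes these bounds only to 22~\uT{} and 6.6~\uK. A stronger drive helps further. For $I_1=100$~\uA{} and $k=8$, we can take $\rho=0.068$, and both variance gains exceed 98. Such a drive would have to be removed after each count to prevent latching~\cite{kerman}, and it would heat the chip more. Table~\ref{tab} collects these predictions and two more that are derived below.

\begin{table}[t]
\caption{Reported sensitivities and predicted upper bounds for the same detector, under the assumptions in the text. The middle three rows assume a proportional response. The last row uses the circuit-noise model. Units are \uT{} for $\eta_B$ and \uK{} for $\eta_T$.}
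\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Readout & $\eta_B$ & $\eta_T$\\
\hline
Poisson figure, reported~\cite{lawrie} & 75 & 20\\
Time tags, 14~\uA & 20 & 6\\
Counter only, 14~\uA & 30 & 9\\
Time tags, 100~\uA{} active drive & 7.6 & 2.1\\
Counter only, 14~\uA, circuit noise & 42 & 14
\end{tabular}
\end{ruledtabular}
\end{table}

Much of the improvement is available without time tags. For independent periods $\Delta$ with mean $m$, the number of counts in a long time $t$ has variance $t\Var\Delta/m^3$~\cite{cox}. A counter therefore has the sensitivity
\begin{equation}
\eta_N^2=\frac{m\Var\Delta}{(\partial_\theta m)^2}=\eta_{\rm P}^2\,\frac{\Var\Delta}{m^2}.
\label{eq:counter}
\end{equation}
\emph{If the response is proportional and $\ln\Gamma$ is concave in $i$, then at the bias $I_1$}
\begin{equation}
\eta_N/\eta_*\le\sqrt{4\ln2-1/2}<1.51.
\label{eq:near}
\end{equation}
Both the exponential law and the power law meet the concavity condition.

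To see this, define $H$ and $A$ at the bias $I_1$, so that $\eta_N^2/\eta_*^2=\Var\Delta/A^2$. The current is concave in $t$, so $\ln\Gamma$ is too, and $\phi=H/\Gamma=\int_0^t[\Gamma(t-u)/\Gamma(t)]\,du$ is nondecreasing. Regard $\phi$ as a function of $z=H$. Then $\phi/z=1/\Gamma$ is nonincreasing, $A=\int_0^\infty\phi e^{-z}dz$, and $\Delta=t_0+\int_0^Z(\phi/z)\,dz$ with $Z$ a unit exponential. For $z<z'$, the indicators of $Z>z$ and $Z>z'$ have covariance $(1-e^{-z})e^{-z'}$. Hence
\begin{equation}
\frac{\Var\Delta}{A^2}=\E\,\frac{e^{z_<}-1}{z_<z_>}\le\E\,\frac1{z_>}+\E\,\frac{e^{z_<}-1-z_<}{z_<^2},
\end{equation}
where $z_<$ and $z_>$ are the smaller and larger of two independent draws from the density $\phi e^{-z}/A$. By the two monotonicity properties, this density is stochastically larger than $e^{-z}$ and smaller than $ze^{-z}$. The first term decreases with each draw and the second increases, so they are bounded respectively by
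\begin{align}
2\int_0^\infty\frac{e^{-z}(1-e^{-z})}{z}\,dz&=2\ln2,\\
2\int_0^\infty\frac{(1+z)(e^z-1-z)}{z\,e^{2z}}\,dz&=2\ln2-\tfrac12.
\end{align}
Their sum gives Eq.~(\ref{eq:near}).

The published data do not reveal whether the width of the onset is intrinsic. Johnson noise from a load at temperature $T_n$ produces current fluctuations of variance $\sigma^2=k_BT_n/L$ that are correlated over a time $\tau$, and these cannot be absorbed into $\Gamma$. We therefore also treat the opposite extreme, in which the wire switches at a sharp threshold $I_c(\theta)$ and all randomness comes from this noise. The current is then an Ornstein--Uhlenbeck process. For a bias $I$, put $a=I/\sigma$, $b=(I-I_c)/\sigma$, and $M(x)=e^{x^2/2}\int_x^\infty e^{-y^2/2}dy$. The standard first-passage moments~\cite{siegert} are
\begin{align}
m&=t_0+\tau\int_b^aM(x)\,dx,\\
\Var\Delta&=2\tau^2\!\int_b^a\!dx\,e^{x^2/2}\!\int_x^\infty\! e^{-y^2/2}M(y)^2dy,
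\end{align}
and $\partial_\theta m=\tau M(b)I_c'/\sigma$, with $I_c'=\partial_\theta I_c$. The function $M$ is decreasing, and $(\sqrt{x^2+4}-x)/2\le M(x)\le1/x$ for $x>0$~\cite{birnbaum}. At a bias $I_1>I_c$, where $b=b_1>0$, these facts give $\Var\Delta\le2\tau^2\int_{b_1}^\infty M^3dx\le\tau^2/b_1^2$ and $b_1M(b_1)\ge1/(1+b_1^{-2})$. Equation~(\ref{eq:counter}) then yields
\begin{equation}
\eta_N^2\le\frac{\sigma^2}{I_c'^2}(1+b_1^{-2})^2\left[t_0+\tau\ln\frac{I_1}{I_1-I_c}\right].
\label{eq:noise1}
\end{equation}
In contrast, at every bias with $100\sigma\le I_0\le I_c$,
\begin{equation}
\eta_{\rm P}^2\ge7\tau\sigma^2/I_c'^2.
\label{eq:noise2}
\end{equation}

To prove Eq.~(\ref{eq:noise2}), fix $a\ge100$, and write $u=-b\ge0$, $\mu(u)=M(-u)$, and $\ell(u)=m/\tau$. We must show that $J=\mu^2/\ell^3\le1/7$. We have $\ell'=\mu$, and integrating the lower bound on $M$ gives $\ell(0)>5$. Since $\mu=\int_0^\infty e^{ux-x^2/2}dx$ is log-convex, $\lambda=\mu'/\mu=u+1/\mu$ is increasing, with $\lambda'\le1$. Also $\mu(0)=\sqrt{\pi/2}$, $\mu(2)\approx18.10$, and $\lambda(2)<2.056$. For $u\le2$, integrating $\mu'\le2.056\,\ell'$ gives $\mu\le2.056(\ell-4.39)$. Maximizing over $\ell$ then gives $J\le4(2.056)^2/(27\times4.39)<1/7$. For $u>2$, we have $\ell\ge[\mu-\mu(0)]/\lambda$, so $J\to0$ as $u\to\infty$. At any stationary point, $\mu/\ell=2\lambda/3$ and $J=(2\lambda/3)^3/\mu$. The last expression is below $1/7$ at $u=2$, and it decreases thereafter because $3\lambda'/\lambda-\lambda<0$. This proves the bound.

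For $\sigma\le0.1$~\uA, $I_0\le I_c\le I_0+0.4$~\uA, $t_0\le0.2\tau$, and $I_1=14$~\uA, Eqs.~(\ref{eq:noise1}) and (\ref{eq:noise2}) give variance gains above 3.2 for magnetometry and 2.2 for thermometry. These give the last row of Table~\ref{tab}. The Poisson figure is thus beaten in both extremes.

Returning to the rate model, we show that the oscillating wire remains a photon detector. In each cycle, the current crosses the efficiency plateau at a known delay after the previous count. Let $\epsilon=1$ for $i\ge I_-$, and accept a count as a photon only if it falls in the window $I_-\le i\le I_+$. The accepted dark count rate is at most $\Gamma(I_+)$, which was measured to be below 0.1 counts per second for the window 7.5--9.5~\uA{} in fields up to $\pm6$~T~\cite{lawrie}. Photons that arrive in the window are detected with the plateau efficiency. Below $I_+$, the total rate is at most $\beta=\Phi+\Gamma(I_+)$, and light can only shorten a cycle. The fraction of time spent in the window therefore obeys
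\begin{equation}
D\ge\frac{\tau}{m_1}\left(1-\frac{I_+}{I_1}\right)^{\beta\tau}\ln\frac{I_1-I_-}{I_1-I_+}.
\end{equation}

Weak light of unknown intensity costs little sensitivity. Let $F_{\theta|\Phi}$ be the Schur complement of Eq.~(\ref{eq:fisher}), which is the information rate on $\theta$ when $\Phi$ is also estimated. For a proportional response and $i\ge I_-$, we have $\partial_\theta\Lambda=s(\Lambda-\Phi)$ and $\partial_\Phi\Lambda=1$. Restricting all integrals to these currents can only lower the information, so
\begin{align}
F_{\theta|\Phi}&\ge s^2\min_\xi\int\frac{(\Lambda-\xi)^2}{\Lambda}\,d\nu\nonumber\\
&=s^2\left[\int\Lambda\,d\nu-\frac{(\int d\nu)^2}{\int d\nu/\Lambda}\right]\nonumber\\
&\ge\eta_*^{-2}\left[1-\beta m_1(1+1/D)\right].
\end{align}
Here $\eta_*$ is the dark limit of Eq.~(\ref{eq:free}), and the last line uses $\int\Lambda\,d\nu\ge1/m_1-\beta$, $\int d\nu\le1$, and $\int d\nu/\Lambda\ge D/\beta$. For the illustrative values $\tau=20$~ns and $m_1=2.1\tau$ at 14~\uA, $D$ exceeds 17\%, and $\Phi=10^5$~s$^{-1}$ removes less than 3\% of the information.

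The same record can separate field from temperature, which a single count rate cannot do. Suppose that $\Gamma\propto\exp\{[i-I_c(B,T)]/w(T)\}$ in the dark, with $\partial_BI_c\ne0$. Then $s_B$ is a nonzero constant, while $s_T=\text{const}-i\,w'/w^2$, where $w'=dw/dT$. The information rate on $T$ with $B$ unknown is
\begin{equation}
F_{T|B}=\frac{\min_\xi\E[(s_T-\xi s_B)^2]}{m_1}=\frac{w'^2}{w^4}\,\frac{\Var X}{m_1}.
\end{equation}
The Fisher matrix is thus invertible whenever the width depends on temperature. Well above onset, $\Var X$ approaches the familiar value $\pi^2w^2/6$~\cite{garg}. Thermal activation with $w\propto T$ would then give a relative temperature sensitivity of $\sqrt{6m_1}/\pi$ without knowledge of the field.

The inequalities above are exact within their models, but the entries in Table~\ref{tab} depend on the assumed device parameters. Two departures from a proportional response can be estimated roughly through $\kappa$. If $w\propto T$, then $s_T$ at 1~K falls by about 5~K$^{-1}$ between onset and oscillation. The data of Ref.~\cite{lawrie} suggest $s_T\approx35$~K$^{-1}$, so $\kappa\approx0.85$. If $L\propto I_c^{-\alpha}$, the proof of Eq.~(\ref{eq:gain}) still holds with $s$ taken at a fixed time since the last count. This multiplies $s$ by about $1-\alpha(I_1/I_c-1)\ln[I_1/(I_1-I_c)]$, which is $1-0.35\alpha$ for the magnetometer at 14~\uA{} and approaches $1-\alpha$ for a strong drive. Like Ref.~\cite{lawrie}, we have neglected bias drift. We have also neglected timing jitter, afterpulsing from the readout circuit~\cite{burenkov}, and heat carried between cycles. A temperature rise of about 5~mK was reported at 14~\uA~\cite{lawrie} and would need to be calibrated.

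These results move the preferred operating point of a multifunctional SNSPD from the onset of dark counts to well inside the oscillating regime. They can be tested with existing detectors, since Eq.~(\ref{eq:counter}) requires only the slope of the count rate and the variance of the intervals between counts. Repeating that measurement with a colder load would distinguish intrinsic switching from circuit noise and show how closely a given device can approach Eq.~(\ref{eq:limit}).

\end{document}
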